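# Exceptional points of every order and their decay laws for the hydrogen atom in weak laser fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** At a second-order exceptional point the survival probability is expected to decay as $|1-at|^2e^{-\Gamma t}$. For hydrogen this law has rested on numerical calculations in static fields beyond laboratory strength. We prove that the hydrogen atom in an arbitrarily weak periodic electric field has exact exceptional points of every order $N$. The physical survival probability at these points is $|P(\Gamma t/2)|^2e^{-\Gamma t}$, with $P$ a polynomial of degree below $N$, up to an error that is linear in the field amplitude and uniform in time. The polynomials that occur come arbitrarily close to every one compatible with a nonnegative energy distribution. For $N=2$, one elliptically polarized beam at the $1s$–$2s$ two-photon resonance suffices. The ground state itself then decays as $(1+\Gamma t/2)^2e^{-\Gamma t}$, with the largest possible $|a|$.

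## I. Introduction

At an exceptional point (EP) of order $N$, the eigenvalues and eigenvectors of $N$ resonances merge into one Jordan block [1]. The exponential decay then acquires a polynomial prefactor [2,3], as observed in a microwave cavity [4]. Cartarius and Moiseyev [5] proposed this prefactor as a means of detecting EPs in atoms. They found the law $|1-at|^2e^{-\Gamma t}$ numerically for hydrogen in crossed static fields. Their example has order two, requires about $10^3$ T, and is evaluated with the c-product, for which the survival probability can exceed one.

EPs have since been observed in engineered quantum systems [6]. For hydrogen, numerical work has produced further second-order EPs, again at inaccessible fields [7], and three resonances that almost coalesce [8]. Laser-induced EPs of atoms and molecules have been obtained numerically or in few-level models [9–12]. Resonances of any multiplicity are known rigorously for specially constructed potentials [13]. We know of no published proof, without truncation of the basis, that an atom has an EP.

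Here we give such a proof for hydrogen with its full Coulomb continuum, using weak light in place of strong static fields. It covers every order and the ordinary scalar product, and it determines which decay laws can occur. The main new step is to show that the light shifts of one hydrogen shell produce every real symmetric tridiagonal matrix.

Section II determines the decay laws allowed at an EP. Section III realizes them in hydrogen and then treats a single-beam example. Section IV states the scope of the results.

## II. Fingerprints allowed at an exceptional point of order $N$

Let us measure time by $s=\Gamma t/2$ and remove the phase of the resonance. A survival amplitude $P(s)e^{-s}$, $s\ge0$, corresponds to the energy distribution

$$\varrho_P(x)=\frac1\pi\,\mathrm{Re}\int_0^\infty P(s)e^{-s+ixs}\,ds. \tag{1}$$

We call the polynomial $P$ *admissible* if $P(0)=1$ and $\varrho_P\ge0$. By the spectral theorem, no other polynomial can arise from a normalized state of a self-adjoint Hamiltonian.

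For $P(s)=1-\alpha s$ one finds

$$\pi(1+x^2)^2\varrho_P=(1+\mathrm{Re}\,\alpha)x^2+2x\,\mathrm{Im}\,\alpha+1-\mathrm{Re}\,\alpha .$$

This is nonnegative exactly when $|\alpha|\le1$. The constant of Ref. [5] must therefore obey $|a|\le\Gamma/2$, in line with the passivity bounds of Ref. [14]. The two wave packets of Ref. [5] have $|\alpha|\approx8.7$, which its authors identify as unphysical, and $|\alpha|\approx0.76$.

A single matrix generates all admissible laws of a given degree. We obtain it from the inverse problem for Jacobi matrices with one lossy site [15]. For real $x$ write

$$(x+i)^N=d_N(x)+iN\,d_{N-1}(x).$$

The real monic polynomials $d_N$ and $d_{N-1}$ vanish where $\arg(x+i)$ equals $(k-\frac12)\pi/N$ and $k\pi/N$, respectively. Their zeros therefore interlace.

A Jacobi matrix is a real symmetric tridiagonal matrix with positive off-diagonal entries. Assign to it its characteristic polynomial and that of the submatrix without the first row and column. This map is a diffeomorphism onto the interlacing monic pairs, and Euclid's algorithm gives its inverse. Let $J_*$ correspond to $(d_N,d_{N-1})$, and let $e_0$ be the first basis vector. Then

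$$K_*=J_*-iN\,e_0e_0^T,\qquad \det(x-K_*)=(x+i)^N. \tag{2}$$

Deleting the first row and last column of $x-K_*$ leaves a nonzero minor, so $K_*$ is a single Jordan block.

**Lemma 1.** *A polynomial $P$ of degree below $N$ is admissible if and only if $P(s)e^{-s}=\langle c|e^{-iK_*s}|c\rangle$ for a unit vector $c\in\mathbb C^N$.*

*Proof.* The resolvent identity gives the distribution (1) of this matrix element as

$$\frac1\pi\,\mathrm{Im}\langle c|(K_*-x)^{-1}|c\rangle=\frac{N|v_c(x)|^2}{\pi(1+x^2)^N},\qquad v_c=e_0^T\,\mathrm{adj}(x-K_*)\,c .$$

It is nonnegative and has integral $\|c\|^2$. The entries of $e_0^T\mathrm{adj}(x-K_*)$ have degrees exactly $N-1,\dots,0$. Hence $v_c$ runs through all polynomials of degree below $N$.

Conversely, for admissible $P$ the function $\pi(1+x^2)^N\varrho_P$ is a nonnegative polynomial of degree at most $2N-2$. Splitting its roots into conjugate pairs writes it as $N|v_c|^2$ for some $c$. Integration gives $\|c\|^2=P(0)=1$. ∎

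For $c=e_0$ the resolvent element is $\langle e_0|(x-K_*)^{-1}|e_0\rangle=d_{N-1}(x)/(x+i)^N$. This gives the Laguerre polynomial $P(s)=L^{(1)}_{N-1}(2s)/N$.

We also need the EP (2) to survive perturbations. Let $\Delta(x)=\det(x-J+iNe_0e_0^T)$, and consider the $2N$ real equations

$$\Delta^{(k)}(-i\gamma)=0,\qquad k=0,\dots,N-1, \tag{3}$$

for $\gamma$ and the $2N-1$ entries of $J$. They state that $\Delta-(x+i\gamma)^N=0$. By the diffeomorphism above, varying $J$ changes freely all coefficients of this difference except the imaginary part of that of $x^{N-1}$. Varying $\gamma$ changes this remaining one. Thus *the Jacobian of (3) at $(J_*,1)$ is invertible.*

## III. Non-exponential decay of laser-induced resonances of the hydrogen atom

### A. Floquet resonances and the survival probability

In atomic units let $H_0=\mathbf p^2/2-1/r$ and $E_n=-1/(2n^2)$. In the dipole approximation the Hamiltonian is

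$$H(t)=H_0+F\,\mathbf a(\omega t)\cdot\mathbf p,\qquad \omega=\omega_0+F^2\delta. \tag{4}$$

Here $\mathbf a(\varphi)$ is a real trigonometric polynomial with odd harmonics only, which depends smoothly on some control parameters. The omitted term $F^2\mathbf a^2/2$ contributes only a phase.

We study $S(t)=|\langle\psi|U(t,0)|\psi\rangle|^2$, where $U$ is the unitary propagator and $\psi$ is a normalized bound state. In the length gauge $S$ differs by $O(F)$, uniformly in time, because $\|(e^{iF\mathbf a\cdot\mathbf r}-1)\psi\|=O(F)$.

As usual [16–18], resonances are the discrete eigenvalues of the complex-scaled Floquet operator

$$\mathcal K_\theta=-i\omega\partial_\varphi+H_\theta+Fe^{-i\theta}\mathbf a(\varphi)\cdot\mathbf p,\qquad H_\theta=e^{-2i\theta}\frac{\mathbf p^2}{2}-\frac{e^{-i\theta}}r ,$$

with $0<\theta<\pi/4$. Its domain consists of the $2\pi$-periodic functions with one square-integrable derivative in $\varphi$ and two in $\mathbf r$. This domain is a core for the self-adjoint operator $\mathcal K$ obtained at $\theta=0$. An EP of order $N$ is an eigenvalue of $\mathcal K_\theta$ with a Jordan block of size $N$.

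We work in the sector that is even under the symmetry $(\mathbf r,\varphi)\to(-\mathbf r,\varphi+\pi)$. For light polarized along $z$ we also fix $m=0$.

At $F=0$, $\mathcal K_\theta$ acts on the mode $e^{-ij\varphi}$ as $H_\theta-j\omega_0$. The spectrum of $H_\theta$ consists of the semisimple eigenvalues $E_n$ and the ray $e^{-2i\theta}[0,\infty)$. Let $\lambda$ be a hydrogen level with $\lambda+j\omega_0\ne0$ for all integers $j$. Consider the half strip

$$|\mathrm{Re}\,E-\lambda|<\epsilon_0,\qquad \mathrm{Im}\,E>-\epsilon_0 .$$

For large $|j|$ the resolvent of the $j$th block is $O(1/|j|)$ there, and $\mathbf p^2$ times this resolvent is bounded. This follows from the free resolvent, because $1/r$ has relative bound zero.

For small $\epsilon_0$, therefore, $\lambda$ is the only spectral point in the half strip, and it has finite multiplicity. The perturbation $W=\mathcal K_\theta-\mathcal K_\theta|_{F=0}$ is relatively bounded with constants $O(F)$.

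Let $\mathcal V$ be the eigenspace at $\lambda$. It is spanned by the scaled versions of $\psi e^{-ij\varphi}$ with $H_0\psi=(\lambda+j\omega_0)\psi$. We assume that all these $j$ are even, as they will be in both applications. Let $\Pi$ be the Riesz projection onto $\mathcal V$, and let $Q=1-\Pi$. For small $F$ the Feshbach matrix

$$\mathcal G(E)=\lambda+\Pi W\Pi-\Pi WQ\,(Q\mathcal K_\theta Q-E)^{-1}QW\Pi$$

is analytic in the half strip. The resonances there are the zeros of $\det(E-\mathcal G(E))$. The order of a zero is the algebraic multiplicity, and the dimension of the kernel of $E-\mathcal G(E)$ is the geometric multiplicity.

Odd harmonics give $\Pi\,\mathbf a\cdot\mathbf p\,\Pi=0$. The shift $\varphi\to\varphi+\pi$ reverses $F$ and fixes $\mathcal V$, so $\mathcal G$ is even in $F$. Hence

$$K_F(x):=\frac{\mathcal G(\lambda+F^2x)-\lambda}{F^2}=K_0+O\big(F^2(1+|x|)\big) \tag{5}$$

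for $F^2|x|<\epsilon_0/2$. This matrix is smooth in $x$, $F^2$ and the parameters, including at $F=0$. The limit $K_0$ is $-\delta\,\mathrm{diag}(j)$ plus the matrix of second-order perturbation theory, with outgoing boundary conditions.

The next lemma is a version of the uniform decay laws of Yajima [16] and Hunziker [19]. It does not require $K_0$ to be diagonalizable.

**Lemma 2.** *Suppose that all eigenvalues of $K_0$ have negative imaginary part. Let $\psi$ be a normalized eigenvector of $H_0$ such that $\Psi=\psi e^{-ij\varphi}$ belongs to $\mathcal V$, with coordinates $c$ in an orthonormal basis. Then*

$$S(t)=|\langle c|e^{-iK_0F^2t}|c\rangle|^2+O(F), \tag{6}$$

*uniformly for $t\ge0$ and locally uniformly in the parameters.*

*Proof.* In the upper part of the half strip,

$$\langle\Psi|(\mathcal K-E)^{-1}|\Psi\rangle=\langle c|(\mathcal G(E)-E)^{-1}|c\rangle. \tag{7}$$

Indeed, the right side is the scaled resolvent element, which is independent of $\theta$ by dilation analyticity. Moreover,

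$$\mathrm{Im}\langle\Phi|\mathcal K_\theta\Phi\rangle=-\sin\theta\,\big\langle\Phi\big|\cos\theta\,\mathbf p^2-r^{-1}+F\mathbf a\cdot\mathbf p\big|\Phi\big\rangle\le C\theta\|\Phi\|^2 .$$

For large $\mathrm{Im}\,E$ the resolvents are thus bounded as $\theta\to0$. Convergence on a core then gives strong resolvent convergence. This proves (7) for large $\mathrm{Im}\,E$, and analytic continuation gives the rest.

Now take real $x$ with $|x|\le\epsilon_1/F^2$, where $\epsilon_1$ is small. Since $\|(K_0-x)^{-1}\|\le C/(1+|x|)$, Eq. (5) implies

$$\|(K_F(x)-x)^{-1}-(K_0-x)^{-1}\|\le \frac{CF^2}{1+|x|}.$$

By (7), the spectral measure of $(\mathcal K-\lambda)/F^2$ in the state $\Psi$ has a density on this interval. That density differs from $\pi^{-1}\mathrm{Im}\langle c|(K_0-x)^{-1}|c\rangle$ by $O(F^2|\log F|)$ in $L^1$.

The latter function is a probability density with mass $O(F^2)$ outside the interval. The two probability measures therefore differ by $O(F^2|\log F|)$ in total variation. Their Fourier transforms obey the same bound for all times:

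$$e^{i\lambda t}\langle\Psi|e^{-i\mathcal Kt}|\Psi\rangle=\langle c|e^{-iK_0F^2t}|c\rangle+O(F^2|\log F|).$$

Up to a phase, the left side is the average of $\langle\psi|U(t+t',t')|\psi\rangle$ over one period in $t'$. Write

$$U(t+t',t')=U(t+t',t)\,U(t,0)\,U(0,t').$$

By Duhamel's formula, each outer factor acts on the adjacent $\psi$ as the field-free propagator, up to $O(F)$. The two resulting phases cancel. Every term of the average thus equals $\langle\psi|U(t,0)|\psi\rangle+O(F)$. ∎

### B. Light shifts within one shell

Fix $n=2N-1$, and consider the $N$ states $|n\ell0\rangle$ with even $\ell$ and real radial functions. The $ns$ state is $e_0$. Let $\mu_{\ell\ell'}$ be the spectral measure of $H_0-E_n$ between $z|n\ell0\rangle$ and $z|n\ell'0\rangle$. By the dipole selection rule, $\mu$ takes values in the space $\mathcal T$ of real symmetric tridiagonal matrices, which has dimension $2N-1$.

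Since $p_z=i[H_0,z]$, an electric field $F\cos\nu t$ along $z$ contributes to $K_0$ the matrix

$$\beta(\nu)=-\frac1{4\nu^2}\int\left[\frac{y^2}{y-\nu-i0}+\frac{y^2}{y+\nu}\right]\mu(dy). \tag{8}$$

For $0<\nu<|E_n|$ this is a real light shift, with poles at the bound–bound transitions. Above threshold its imaginary part $-\pi\mu'(\nu)/4$ describes photoionization.

**Lemma 3.** *There is a $\mathcal T$-valued rational function $q(E)$ such that*

$$\mu(\{E_{n'}-E_n\})=\frac1{n'^3}\Big(\frac{n'-n}{n'+n}\Big)^{2n'}q(E_{n'}),\qquad n'>n,$$

$$\mu'(E-E_n)=\frac{e^{-(4/k)\arctan nk}}{1-e^{-2\pi/k}}\,q(E),\qquad E=\frac{k^2}{2}>0. \tag{9}$$

*As $E\to\infty$, the entry $q_{\ell\ell}$ has exact degree $-\ell-5$, and $q_{\ell,\ell+2}$ has exact degree $-\ell-6$.*

*Proof.* Let $u_L=r^L(1+O(r))$ be the regular radial Coulomb solution of energy $E$. We use two standard formulas [20]. The first is

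$$I_L(\sigma)=\int_0^\infty r^{L+1}e^{-\sigma r}u_L\,dr=(2L+1)!\,g\,D^{-L-1},\qquad D=\sigma^2+2E .$$

Here $g=e^{-(2/k)\arctan(k/\sigma)}$ in the continuum, and $g=[(n'\sigma-1)/(n'\sigma+1)]^{n'}$ for $E=E_{n'}$. In both cases $\partial_\sigma g=2g/D$.

The second is the squared normalization factor of $u_L$,

$$\frac{4^{L+1}}{(2L+1)!^2}\prod_{i=1}^L(1+2i^2E),$$

multiplied by $n'^{-3}$ for bound states and by $(1-e^{-2\pi/k})^{-1}$ for energy-normalized continuum states.

Write the initial radial function as $R_{n\ell}=b_0r^\ell e^{-r/n}(1+b_1r+\dots)$. The bracket is a polynomial, $b_0\neq0$, and $b_1=1/n-1/(\ell+1)$. Powers of $r$ become derivatives $-\partial_\sigma$ at $\sigma=1/n$. For any integer $h$,

$$-\partial_\sigma(gD^{-h})=(2h\sigma-2)gD^{-h-1},\qquad \partial_\sigma^2(gD^{-h})=-2h\,gD^{-h-1}+O(gD^{-h-2}),$$

and all higher derivatives are $O(gD^{-h-2})$.

For $L=\ell+1$ we take $h=\ell+2$ and obtain

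$$\int r^3R_{n\ell}u_{\ell+1}\,dr=b_0(-\partial_\sigma+b_1\partial_\sigma^2+\dots)I_{\ell+1}=\frac{2b_0(2\ell+3)!}{\ell+1}\,gD^{-\ell-3}\,[1+O(D^{-1})].$$

For $L=\ell-1$ we use $[H_0,[H_0,z]]=z/r^3$ and $E-E_n=D/2$. This gives

$$\int r^3R_{n\ell}u_{\ell-1}\,dr=\frac4{D^2}\int R_{n\ell}u_{\ell-1}\,dr=4b_0(2\ell-1)!\,gD^{-\ell-2}\,[1+O(D^{-1})].$$

Each integral is $g$ times a rational function of $E$, the same for bound and continuum states. This proves (9).

The normalization adds $L$ to the degree, and the angular factors are nonzero. In $q_{\ell\ell}$, each channel present has degree $-\ell-5$ and a positive leading coefficient. Only $L=\ell+1$ contributes to $q_{\ell,\ell+2}$, with degree $(\ell+1)-(\ell+3)-(\ell+4)=-\ell-6$. ∎

Since $\ell$ is even, the $2N-1$ degrees are all different. Therefore *the entries of $q$ on and above the diagonal are linearly independent functions*, and

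$$B(E):=\frac{q(E)}{q_{00}(E)}\longrightarrow e_0e_0^T\qquad(E\to\infty). \tag{10}$$

Intensities cannot be negative, so linear independence is not yet enough. The poles of $\beta$ supply both signs.

**Lemma 4.** *There are at most $4N-2$ frequencies $\nu_k\in(0,|E_n|)$ such that every matrix in $\mathcal T$ equals $\sum_kw_k\beta(\nu_k)$ with all $w_k>0$. This remains true when the $\nu_k$ are changed slightly.*

*Proof.* Suppose that the convex cone generated by the subthreshold matrices $\beta(\nu)$ is not all of $\mathcal T$. Then some nonzero linear functional $\Lambda$ satisfies $\Lambda\beta(\nu)\ge0$ at all such frequencies.

For all large $n'$, the function $\beta$ has a simple pole at $E_{n'}-E_n$. By (8) and (9), its residue is a nonzero multiple of $q(E_{n'})$. A nonnegative function cannot have a simple pole, so $\Lambda q(E_{n'})=0$ for all large $n'$. The rational function $\Lambda q$ then vanishes identically, which contradicts the linear independence.

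The cone is therefore $\mathcal T$. By Steinitz's theorem [21], a set that positively spans a $d$-dimensional space has a positively spanning subset of at most $2d$ elements. Positive spanning by a finite set is an open condition.

Finally, $-\sum_k\beta(\nu_k)$ lies in the cone. Hence some combination with strictly positive coefficients vanishes, and adding it makes all weights positive. ∎

### C. Exceptional points of every order

**Theorem 1.** *Let $N\ge2$, $n=2N-1$ and $\varepsilon>0$. There are a frequency $\omega$ and at most $4N-1$ positive odd integers $j_k$ with the following property. For every sufficiently small $F>0$ one can choose weights $w_k(F)$, with positive limits as $F\to0$, such that for the electric field*

$$F\sum_k\sqrt{w_k}\,\cos(j_k\omega t)\,\hat{\mathbf z}$$

*these statements hold.*

*(i) The atom has an EP of order exactly $N$. Its width is $\Gamma=2\gamma F^2+O(F^4)$, with $\gamma>0$.*

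*(ii) Every normalized superposition $\psi$ of the states $|n\ell0\rangle$ with even $\ell$ satisfies*

$$S(t)=|P_\psi(\Gamma t/2)|^2e^{-\Gamma t}+O(F)\quad\text{uniformly for }t\ge0. \tag{11}$$

*Here $P_\psi$ is an admissible polynomial of degree below $N$, independent of $F$.*

*(iii) For every admissible $P$ of degree below $N$ there is such a $\psi$ with $|P_\psi(s)-P(s)|e^{-s}<\varepsilon$ for all $s\ge0$.*

*Proof.* Replace $e_0e_0^T$ in (3) by a nearby matrix $B$. The implicit function theorem gives a solution $(J_B,\gamma_B)$ near $(J_*,1)$, again with invertible Jacobian. By (10), this applies to $B=B(E_n+\nu_0)$ for all large $\nu_0$.

Fix such a $\nu_0$ and the frequencies of Lemma 4. Choose a small irrational $\omega$, and move all these frequencies slightly so that they become distinct odd multiples $j_k\omega$.

We apply Sec. III A with $\lambda=E_n$, $\omega_0=\omega$ and $\delta=0$. The hydrogen levels are rational, so $E_n+j\omega$ is neither a level nor the threshold when $j\ne0$. Thus $\mathcal V$ consists of our $N$ states in the mode $j=0$. Two different harmonics cannot return to this mode in second order. Hence

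$$K_0=\sum_kw_k\,\beta(j_k\omega).$$

Choose $w_0=4N/[\pi\mu_{00}'(\nu_0)]$. Then $K_0=J-iNB$ with $J\in\mathcal T$. By Lemma 4, the other weights can be chosen as positive affine functions of $J$ in a neighborhood of $J_B$.

Now impose (3) on the exact determinant $\Delta(x)=\det(x-K_F(x))$. At $F=0$ these equations have the nondegenerate solution $(J_B,\gamma_B)$. By (5) and the implicit function theorem, they have a solution for every small $F$, at distance $O(F^2)$ from this one.

The derivative $\Delta^{(N)}$ stays near $N!$, so the zero has order exactly $N$. The minor used after (2) stays nonzero, so the geometric multiplicity is one. This proves (i), with $\gamma=\gamma_B$.

Put $\widetilde K=(J_B-iNB)/\gamma_B$. Then $\widetilde K+i$ is nilpotent, and

$$P_\psi(s)=\langle c|e^{-is(\widetilde K+i)}|c\rangle$$

is a polynomial of degree below $N$. It is admissible because $B$ is positive semidefinite.

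Lemma 2 now gives (11). The $O(F^2)$ changes in the weights and in $\Gamma/F^2$ cost only $O(F^2)$, uniformly in time, because the matrix exponentials decay exponentially.

For the same reason, $\sup_{s\ge0}\|e^{-i\widetilde Ks}-e^{-iK_*s}\|\to0$ as $\nu_0\to\infty$. Choosing $\nu_0$ large at the outset and applying Lemma 1 proves (iii). ∎

In particular, the $ns$ state follows the law $[L^{(1)}_{N-1}(\Gamma t)/N]^2e^{-\Gamma t}$ to any prescribed accuracy. When $N$ is allowed to grow, the decay laws become universal.

**Corollary.** *Take any state with absolutely continuous energy distribution under any self-adjoint Hamiltonian. After a change of the time unit, its survival probability is approximated arbitrarily well, uniformly in time, by that of a hydrogen state at an EP.*

*Proof.* Transport the distribution to the circle by $x=\tan(\vartheta/2)$. Its Fejér mean of degree $N-1$ is nonnegative and has unit mass. Transported back, this mean is a polynomial of degree at most $2N-2$ divided by $(1+x^2)^N$. It therefore equals $\varrho_P$ for an admissible $P$ of degree below $N$. Fejér means converge in $L^1$, so the amplitudes converge uniformly. Now apply Theorem 1. ∎

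### D. Decay of the ground state in a single beam

We finally turn to a case that needs no special initial state. Two-photon $1s$–$2s$ excitation with photoionization of the $2s$ state is well studied [22,23]. The coupling and the ionization rate are both proportional to the intensity, so intensity cannot balance them. Ellipticity can, because it changes the coupling alone.

In (4) take $\omega_0=3/16$, corresponding to 243 nm, and

$$\mathbf a(\varphi)=\omega_0^{-1}\,\mathrm{Re}(-i\,\mathbf e\,e^{-i\varphi}),\qquad \mathbf e=(\cos\chi,\,i\sin\chi,\,0).$$

The degree of linear polarization is $\eta=\mathbf e\cdot\mathbf e=\cos2\chi$. Define

$$M=\langle2s|z\,(H_0-E_1-\omega_0)^{-1}z|1s\rangle,\qquad G=\frac{2^{19}\pi}{243}\,\frac{e^{-8\sqrt2\arctan(1/\sqrt2)}}{1-e^{-4\sqrt2\pi}}\approx6.412, \tag{12}$$

and choose the sign of $|2s\rangle$ so that $M\ge0$. Let $\beta_1$ and $\beta_2$ be the quantities (8) for the $1s$ and $2s$ states at $\nu=\omega_0$. Put $\delta_*=(\mathrm{Re}\,\beta_2-\beta_1)/2$.

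**Theorem 2.** *We have $\eta_*:=G/M\in(0,1)$. For every sufficiently small $F>0$ there is an EP of order two at*

$$\eta=\eta_*+O(F^2),\qquad \omega=\tfrac3{16}+\delta_*F^2+O(F^4).$$

*Its width is $\Gamma=GF^2/2+O(F^4)$. Uniformly for $t\ge0$,*

$$S_{1s}(t)=\Big(1+\frac{\Gamma t}2\Big)^2e^{-\Gamma t}+O(F),\qquad S_{2s}(t)=\Big(1-\frac{\Gamma t}2\Big)^2e^{-\Gamma t}+O(F). \tag{13}$$

*Proof.* Take $\lambda=E_1$. The energies $-\frac12+\frac{3j}{16}$ avoid the threshold, and they are hydrogen levels only for $j=0$ and $j=2$. The $2p$ states with $j=2$ belong to the other symmetry sector. Thus $\mathcal V$ is spanned by $|1s\rangle$ and $|2s\rangle e^{-2i\varphi}$.

By isotropy, the diagonal light shifts are $\beta_1$ and $\beta_2$, whatever the value of $\chi$. The off-diagonal element is

$$\frac{\eta}{4\omega_0^2}\langle2s|p_z(H_0-E_1-\omega_0)^{-1}p_z|1s\rangle=-\frac{\eta M}4 .$$

To see this, use $p_z=i[H_0,z]$ and $y(y-2\omega_0)=(y-\omega_0)^2-\omega_0^2$, where $y$ is the intermediate energy above $E_1$. The first term contributes $\frac12\langle2s|[z,[H_0,z]]|1s\rangle=0$.

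For the $2s$ state, the calculation in Lemma 3 gives $q(E)=2^{17}(1+2E)/[3(1+8E)^6]$. At $E=1/16$, Eqs. (8) and (9) yield $\mathrm{Im}\,\beta_2=-G/2$. Hence

$$K_0=\beta_1+\begin{pmatrix}0&-\eta M/4\\-\eta M/4&d-iG/2\end{pmatrix},\qquad d=2(\delta_*-\delta). \tag{14}$$

We must show that $M>G$. The exact squared dipole elements and norms are [20]:

| state $\psi$ | $\lvert\langle2p\vert z\vert\psi\rangle\rvert^2$ | $\lvert\langle3p\vert z\vert\psi\rangle\rvert^2$ | $\langle\psi\vert z^2\vert\psi\rangle$ |
|---|---|---|---|
| $1s$ | $2^{15}/3^{10}$ | $3^6/2^{13}$ | $1$ |
| $2s$ | $9$ | $2^{20}3^6/5^{12}$ | $14$ |

The $2p$ term of $M$ has denominator $3/16$ and modulus greater than $11.91$. The $3p$ term has denominator $37/144$ and modulus less than $2.06$.

All remaining denominators are at least $9/32$. The remaining squared norms are less than $0.357$ and $1.87$. By the Cauchy–Schwarz inequality, these terms total less than $2.91$ in modulus. Therefore $M>6.94>G$.

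The discriminant of (14) is $(d-iG/2)^2+\eta^2M^2/4$. It vanishes at $d=0$, $\eta=\eta_*$. There its derivative with respect to $d$ is $-iG$, and its derivative with respect to $\eta$ is $GM/2$. These are independent over the reals.

The implicit function theorem thus solves $\Delta=\Delta'=0$ for $(\delta,\eta,x)$, with $\Delta$ the exact determinant, for every small $F$. The off-diagonal elements stay nonzero, so the double resonance is a Jordan block. Exponentiating (14) and applying Lemma 2 gives (13). ∎

Both laws in (13) attain the bound $|a|=\Gamma/2$ of Sec. II.

Lemma 2 also describes the neighborhood of the EP. At $\delta=\delta_*$ and fixed $0<\eta\le1$, with $s=GF^2t/4$,

$$S_{1s}=\Big(\cos\Omega s+\frac{\sin\Omega s}{\Omega}\Big)^2e^{-2s}+O(F),\qquad \Omega^2=\frac{\eta^2}{\eta_*^2}-1 .$$

Changing the polarization from linear toward circular therefore takes the atom from oscillatory to overdamped decay through the EP.

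The known value $M\approx7.854$ [23], which the proof does not use, gives $\eta_*\approx0.816$. This is a polarization ellipse with axis ratio about $0.32$, independent of intensity to leading order. At $1\ \mathrm{kW/cm^2}$ one has $F\approx1.7\times10^{-7}$, and the leading-order width is $\Gamma\approx3.8\times10^3\ \mathrm{s^{-1}}$. The natural decay rate of the $2s$ state is about $8\ \mathrm{s^{-1}}$.

## IV. Conclusion

The polynomial decay law of Ref. [5] holds for the physical survival probability of hydrogen, at exact EPs of every order and in arbitrarily weak light. Positivity of the energy distribution is the only restriction on the polynomial, up to arbitrarily small errors. The Corollary adds a limitation: a decay curve of finite accuracy cannot exclude an EP unless its order is bounded in advance.

The theorems concern the nonrelativistic atom with a fixed nucleus in the dipole approximation. They make no statement about the static-field EPs of Ref. [5]. We have not computed the constants in the error terms or the largest allowed amplitude. Theorem 1 uses the degeneracy of a shell and a high ionizing frequency, so an experiment would have to account for fine structure and corrections to the dipole approximation.

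Theorem 2 does not rely on that degeneracy. It needs one beam on a standard spectroscopic line and atoms in their ground state, which makes it the natural candidate for an experimental test.
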